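\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ver}{Ver}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Conj}[Lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{eg}[Lemma]{Example}

\title[Invariants modulo transfers]{Modular invariants modulo relative transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, $\kk$ a field of characteristic $p$ and $P$ a Sylow
$p$-subgroup of $G$. Write $\tau(G)$ for the least $d$ such that every ring of
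invariants $\kk[V]^G$ is generated by invariants of degree at most $d$ together
with relative transfers from proper subgroups of $P$. It has been conjectured
that $\tau(G)\le |G|$. We show that $\tau(G)$ is finite if and only if $P$ is
cyclic. Thus the conjecture fails for every group with a non-cyclic Sylow
$p$-subgroup, and it does so already for the vector invariants of a single
representation. If $p=2$ and $P$ is cyclic, we show $\tau(G)\le|N_G(P)|$, which
decides the conjecture for every group in characteristic two. If $|P|=p$, we
show $\tau(G)<2|N_G(P)|$.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Throughout, $\kk$ is an algebraically closed field of characteristic $p$, $G$ is
a finite group of order divisible by $p$, and $P$ is a Sylow $p$-subgroup of
$G$. A $G$-module $V$ is a finite dimensional representation over $\kk$, and
$\kk[V]=S(V^*)$ is its ring of polynomial functions. For a connected graded
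algebra $A$ we write $A_+$ for the ideal spanned by the homogeneous elements of
positive degree, and $\beta(A)$ for the least $d$ such that $A$ is generated in
degrees at most $d$. Elements of $A_+^2$ are called \emph{decomposable}.

Noether's bound $\beta(\kk[V]^G)\le|G|$ holds whenever the group order is
invertible in the field, by Fleischmann \cite{FleischmannNoether} and Fogarty
\cite{Fogarty}. In our situation Richman \cite{Richman} showed that no bound
independent of $V$ exists. In the classical examples, however, the generators of
large degree have a simple form: they are \emph{relative transfers}
\[
\Tr_Q^G(f)=\sum_{gQ\in G/Q}g\cdot f,\qquad f\in\kk[V]^Q,
\]
from proper subgroups $Q$ of $P$. These span an ideal
\[
\TT_{G,V}=\sum_{Q<P}\Tr_Q^G\bigl(\kk[V]^Q\bigr)
\]
of $\kk[V]^G$, and we put
\[
\tau(G,V)=\beta\bigl(\kk[V]^G/\TT_{G,V}\bigr),\qquad
\tau(G)=\sup\{\tau(G,V)\mid V\text{ a $G$-module}\}.
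\]
The following conjecture says that transfers are the only obstruction to
Noether's bound. It is stated in this form by Elmer \cite[Conjecture~1.2]{Elmer};
see also Wehlau's survey \cite{Wehlau}.

\begin{Conj}\label{ConjMain}
We have $\tau(G,V)\le|G|$ for every $G$-module $V$.
\end{Conj}

The evidence for it is as follows. Fleischmann \cite{FleischmannTrace} determined
the radical of $\TT_{G,V}$ and showed that the reduced quotient is
Cohen--Macaulay. For indecomposable modules of cyclic $p$-groups the bound
follows from the periodicity of symmetric powers, due to Almkvist and Fossum
\cite{AlmkvistFossum} for order $p$ and to Symonds \cite{SymondsCyclic} in
general. Elmer \cite{Elmer} proved it for the symmetric powers $S^d(W)$, $d<|G|$,
of a faithful two-dimensional module $W$ of an elementary abelian $p$-group. For
decomposable modules, periodicity gives only bounds which grow with the number of
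summands. Anwar \cite{AnwarA,AnwarB} has recently disproved some related
conjectures of Wehlau, on Noether numbers of subrepresentations and on norms. We
know of no earlier counterexample to Conjecture~\ref{ConjMain}. In Sections
\ref{SecNoncyclic} and \ref{SecCyclic} we prove:

\begin{Theorem}\label{ThmMain}
The number $\tau(G)$ is finite if and only if $P$ is cyclic. If $P$ is not
cyclic, there is a $G$-module $W$ such that
\[
\tau(G,W^m)\ge m\qquad\text{for all }m\ge p+2,
\]
where $W^m$ is the direct sum of $m$ copies of $W$.
\end{Theorem}

So the conjecture is false, and it cannot be repaired by replacing $|G|$ with
another function of $G$. The linear growth in $m$ is the fastest possible, since
$\beta(\kk[V]^G)\le\dim(V)(|G|-1)$ for $\dim V\geq 2$ by Symonds
\cite{SymondsRegularity}. For cyclic $P$ we obtain explicit bounds in two cases.

\begin{Theorem}\label{ThmBounds}
Suppose that $P$ is cyclic.
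\begin{enumerate}
\item[(a)] If $p=2$, then $\tau(G)\le|N_G(P)|$.
\item[(b)] If $p$ is odd and $|P|=p$, then
$\tau(G)\le\max\{p,2p-4\}\cdot[N_G(P):P]$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{CorMain}
In characteristic two, Conjecture~\ref{ConjMain} holds for $G$ if and only if $P$
is cyclic. If $|P|=p$, it holds for $G$ whenever $p\le 3$ or $P$ is not normal.
\end{Corollary}

For odd $p$ and cyclic $P$ we do not decide in general whether the finite number
$\tau(G)$ is at most $|G|$. The counterexamples are defined over the prime field,
and $\tau(G,V)$ is unchanged by field extension, so all these statements hold
over every field of characteristic $p$.

A lower bound for $\tau(G)$ comes from the work of Elmer and Kohls \cite{ElmerKohls} on the least
degree $\delta(G)$ in which invariants separate non-zero fixed points from zero.
They prove $\delta(G)=|P|$ by observing that an orbit sum of monomials, evaluated
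at the fixed point of the regular representation, equals the length of the orbit.
A fixed point therefore does not see orbit sums whose stabilizer has index
divisible by $p$. We apply a similar test to fixed vectors in \emph{tensor products}
of modules, which in general do not come from fixed points of $V$. Such a vector
still annihilates all transfers, and the invariants it detects are those which
span trivial direct summands. For non-cyclic $P$ this produces generators of
arbitrarily large degree. For cyclic $P$ the invariants detected in this way turn
out to control all the others, and bounding their degrees is a zero-sum problem.

\section{Relative results for the $\tau$-number}\label{SecRelative}

In this section we set up the test just described and reduce our problem to
$p$-groups. For a $P$-module $M$, the \emph{Brauer quotient} is
\[
M(P)=M^P\Big/\sum_{Q<P}\Tr_Q^P(M^Q).
\]
Thus $\kk[V](P)=\kk[V]^P/\TT_{P,V}$. We call $M$ \emph{induced} if it is a direct
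sum of modules induced from proper subgroups of $P$. In that case $M(P)=0$, and
$M\otimes M'$ is induced for every $M'$.

\begin{Lemma}\label{LemTest}
Let $M$ be a $P$-module and let $\lambda\in M^*$ be fixed by $P$. Then $\lambda$
vanishes on $\Tr_Q^P(M^Q)$ for every $Q<P$. If $f\in M^P$ and $\lambda(f)\ne0$,
then $\kk f$ is a direct summand of $M$, and $f$ is non-zero in $M(P)$.
\end{Lemma}

\begin{proof}
We have $\lambda(\Tr_Q^P(x))=[P:Q]\lambda(x)=0$. If $\lambda(f)\neq0$, then
$M=\kk f\oplus\ker\lambda$.
\end{proof}

By the same calculation, evaluation at a point of $V^G$ factors through
$\kk[V]^G/\TT_{G,V}$. The theorem of Elmer and Kohls \cite[Theorem~1.1]{ElmerKohls}
therefore gives
\begin{equation}\label{EqLower}
\tau(G)\ge\delta(G)=|P|.
\end{equation}

\begin{Lemma}\label{LemBasic}
\begin{enumerate}
\item[(a)] Let $U$ be a direct summand of the $G$-module $V$. An indecomposable
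element of $\kk[U]^G/\TT_{G,U}$ remains indecomposable in $\kk[V]^G/\TT_{G,V}$.
\item[(b)] If a normal subgroup $K$ of $P$ acts trivially on $M$, then
$M(P)=M(P/K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), the inclusion $\kk[U]\subseteq\kk[V]$ and the restriction map
$\kk[V]\to\kk[U]$ are equivariant, so the first algebra is a retract of the
second. For (b), it suffices to consider transfers from maximal subgroups $Q$. If
$Q$ does not contain $K$, then $QK=P$. Hence $M^Q=M^P$, and $\Tr_Q^P$ is
multiplication by $p$.
\end{proof}

Put $\Gamma=N_G(P)/P$, a group of order prime to $p$ which acts on $\kk[V](P)$.
The next result is a standard property of the Brauer quotient; compare
\cite{FleischmannTrace}.

\begin{Prop}\label{PropSylow}
For every $G$-module $V$ we have $\kk[V]^G/\TT_{G,V}\cong\kk[V](P)^\Gamma$. In
particular $\tau(G)\le|\Gamma|\,\tau(P)$.
\end{Prop}

\begin{proof}
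Consider the natural map $\kk[V]^G\to\kk[V](P)^\Gamma$. By the Mackey formula it
annihilates $\TT_{G,V}$, and it sends $\Tr_P^G(f)$ to
$\sum_{\gamma\in\Gamma}\gamma f$ for $f\in\kk[V]^P$. It is therefore surjective.
If $f$ lies in its kernel, then $f\in\TT_{P,V}$, and so
$f=[G:P]^{-1}\Tr_P^G(f)\in\TT_{G,V}$. The last statement follows from the
Fleischmann--Fogarty bound $\beta(B^\Gamma)\le|\Gamma|\beta(B)$, which holds for
any finitely generated connected graded commutative algebra $B$ with an action of
a group $\Gamma$ of invertible order \cite{FleischmannNoether,Fogarty}.
\end{proof}

\begin{Prop}\label{PropInduce}
Let $U$ be a $P$-module such that $\kk[U](P)$ has an indecomposable element of
degree $m$. Then $\tau\bigl(G,\Ind_P^G(U)\oplus\kk[G/P]\bigr)\ge m$.
\end{Prop}

\begin{proof}
Let $B=\kk[\Ind_P^G(U)](P)$. As $U$ is a summand of the restriction of
$\Ind_P^G(U)$ to $P$, Lemma~\ref{LemBasic}(a) shows that $B_m\not\subseteq B_+^2$.
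Let $C=\kk[\Ind_P^G(U)\oplus\kk[G/P]](P)$, bigraded by the degrees on the two
summands. As an $N_G(P)$-module, the self-dual module $\kk[G/P]$ is the sum of
$\kk\Gamma$ and a permutation module on which $P$ has no orbit of length one.
Hence $C_{j,0}=B_j$ and $C_{j,1}=B_j\otimes\kk\Gamma$. Taking the coefficient of
$1\in\Gamma$ is an isomorphism of $B^\Gamma$-modules
$(B\otimes\kk\Gamma)^\Gamma\to B$.

Suppose that $C^\Gamma$ is generated in degrees less than $m$. Then
$B_m^\Gamma\subseteq B_+^2$. Moreover $C^\Gamma_{m,1}$ is spanned by products of
two bihomogeneous invariants of positive degree, one of which has bidegree
$(j,0)$ with $1\le j\le m$. Applying the isomorphism above gives
\[
B_m=\sum_{j=1}^mB_j^\Gamma B_{m-j}\subseteq B_+^2,
\]
which is false. Now use Proposition~\ref{PropSylow}.
\end{proof}

\section{The $\tau$-number for non-cyclic groups}\label{SecNoncyclic}

Let $E=(\Z/p)^2$. We write $\Omega^j$, $j\in\Z$, for the Heller translates of the
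trivial $E$-module, so that $\Omega^1$ is the augmentation ideal of $\kk E$. These
modules are indecomposable, and $\Omega^i\otimes\Omega^j$ is the sum of
$\Omega^{i+j}$ and a free module. For $j\ge0$ the module $\Omega^j$ needs
$\dim H^j(E,\kk)=j+1$ generators.

If $V^*=U_1\oplus\dots\oplus U_s$, then $\kk[V]$ and its Brauer quotient are
graded by the degrees in the $U_i$. The \emph{multilinear part} of $\kk[V]$ is
$U_1\otimes\dots\otimes U_s$.

\begin{Prop}\label{PropSplit}
Let $m\ge1$ and $V^*=(\Omega^1)^m\oplus\Omega^{-m}$. Then $\kk[V](E)$ has an
indecomposable element of degree $m+1$.
\end{Prop}

\begin{proof}
The multilinear part $M=(\Omega^1)^{\otimes m}\otimes\Omega^{-m}$ is the sum of a
trivial module and a free module. Choose $f\in M^E$ and a fixed vector
$\lambda\in M^*$ with $\lambda(f)=1$. By Lemma~\ref{LemTest}, $\lambda$
annihilates all transfers. It remains to show that $\lambda(ab)=0$ whenever $a$
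and $b$ are multihomogeneous invariants of positive degree with $ab\in M$.

One of the factors, say $a$, does not involve the summand $\Omega^{-m}$. Thus $a$
lies in a copy of $(\Omega^1)^{\otimes j}$ with $1\le j\le m$. The linear form
$x\mapsto\lambda(xb)$ on this module is fixed by $E$. If $\lambda(ab)\ne0$, then
$(\Omega^1)^{\otimes j}$ has a trivial summand by Lemma~\ref{LemTest}. But its
only non-free indecomposable summand is $\Omega^j$, which is not trivial.
\end{proof}

This already shows that $\tau(E)=\infty$. To obtain the same from copies of one
module we use the following special case of a theorem of Benson and Carlson
\cite{BensonCarlsonNegative}, whose short proof we recall.

\begin{Lemma}\label{LemNegative}
In the Tate cohomology ring $\hat H^*(E,\kk)$, the product of two classes of
negative degree is zero.
\end{Lemma}

\begin{proof}
The ring $H^*(E,\kk)$ is free over a polynomial subring $\kk[x,y]$ with $x$ and
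$y$ of degree two. Let $a$ and $b$ be homogeneous of negative degree, and choose
$N$ with $2N+\deg a>0$. The classes $c=x^Na$ and $c'=y^Na$ lie in $H^*(E,\kk)$
and satisfy $y^Nc=x^Nc'$. As $x^N,y^N$ is a regular sequence, $c$ lies in
$x^NH^*(E,\kk)$. Since $\deg c<2N$, we get $x^Na=0$. On the other hand,
multiplication by $x^N$ is injective on $H^*(E,\kk)$. By Tate duality, $b=x^Nb'$
for some $b'$, and so $ab=0$.
\end{proof}

\begin{Prop}\label{PropVector}
Let $V^*=(\Omega^1)^m$ with $m\ge p+2$. Then $\kk[V](E)$ has an indecomposable
element of degree $m$.
\end{Prop}

\begin{proof}
Let $M=(\Omega^1)^{\otimes m}$ be the multilinear part. For every subgroup $H$ of
$E$ we have
\[
M^H/\Tr_1^H(M)=\hat H^0(H,\Omega^m)\cong\hat H^{-m}(H,\kk).
\]
For $H=E$ this space is dual to $H^{m-1}(E,\kk)$ and has dimension $m$. For each
of the $p+1$ subgroups $H$ of order $p$ it has dimension one, so the image of
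$\Tr_H^E(M^H)$ in $M^E/\Tr_1^E(M)$ has dimension at most one. Hence
\[
\dim M(E)\ge m-(p+1)>0.
\]
Now let $a$ and $b$ be multihomogeneous invariants of degrees $j$ and $m-j$, where
$0<j<m$, with $ab\in M$. Up to sign, the class of $ab$ in $\hat H^{-m}(E,\kk)$ is
the cup product of the classes of $a$ and $b$ in $\hat H^{-j}(E,\kk)$ and
$\hat H^{j-m}(E,\kk)$. It is zero by Lemma~\ref{LemNegative}. Thus every non-zero
element of $M(E)$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for non-cyclic $P$]
The Frattini quotient of $P$ has rank at least two, so $P$ maps onto $E$. Let $U$
be the inflation of $(\Omega^1)^*$ to $P$, and put
\[
W=\Ind_P^G(U)\oplus\kk[G/P].
\]
For $m\ge p+2$, Proposition~\ref{PropVector} and Lemma~\ref{LemBasic}(b) give an
indecomposable element of degree $m$ in $\kk[U^m](P)$. Since
$\Ind_P^G(U^m)\oplus\kk[G/P]$ is a summand of $W^m$, Proposition~\ref{PropInduce}
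and Lemma~\ref{LemBasic}(a) show that $\tau(G,W^m)\ge m$.
\end{proof}

\section{The $\tau$-number for cyclic groups}\label{SecCyclic}

From now on $P$ is cyclic of order $q=p^n$. Its indecomposable modules are the
Jordan blocks $J_1,\dots,J_q$, where $\dim J_a=a$, and all of them are self-dual.
If $p$ divides $a$, then $J_a$ is induced from the maximal subgroup of $P$.
Otherwise $J_a\otimes J_a$ has a trivial summand.

We use the \emph{semisimplification} $\CC$ of the category of $P$-modules; see
\cite{BensonCarlsonGreen,EtingofOstrik}. This is a semisimple symmetric tensor
category, equipped with a full, linear, symmetric monoidal functor
$M\mapsto\overline M$. We have $\overline J_a=0$ if $p$ divides $a$, and the
remaining $\overline J_a$ are the distinct simple objects. If $M$ is a sum of
blocks of dimension prime to $p$, then the endomorphism ring of $\overline M$ is
that of $M$ modulo its radical.

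For $X\in\CC$ let $X^{\inv}$ be the isotypic component of the unit object $\one$.
Then $\overline M^{\inv}=\overline{M^0}$, where $M^0$ is the sum of the trivial
summands in a decomposition of $M$ into indecomposables. In other words,
$\overline M^{\inv}$ is the part of $M^P$ which is seen by the test of
Lemma~\ref{LemTest}.

\begin{Lemma}\label{LemLift}
Let $\varphi\colon M'\to M$ be a map of $P$-modules such that $\overline\varphi$
is an epimorphism. Then the induced map $M'(P)\to M(P)$ is surjective.
\end{Lemma}

\begin{proof}
Write $M=M_1\oplus M_2$, where $M_2$ is induced and the blocks of $M_1$ have
dimension prime to $p$. Lift a section of $\overline\varphi$ to a map
$s\colon M_1\to M'$. The composite of $\varphi s$ with the projection to $M_1$ is
the identity modulo the radical, and hence an automorphism of $M_1$. As
$M(P)=M_1(P)$, the result follows.
\end{proof}

For $A=\kk[V]$, the objects $\overline A_d$ form a graded commutative algebra
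$\overline A$ in $\CC$.

\begin{Corollary}\label{CorLift}
Suppose that the multiplication map
\begin{equation}\label{EqEpi}
\bigoplus_{0<j<d}\overline A_j^{\inv}\otimes\overline A_{d-j}\longrightarrow
\overline A_d
\end{equation}
is an epimorphism. Then every element of $A(P)$ of degree $d$ is decomposable.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{LemLift} to the map $\bigoplus_jA_j^0\otimes A_{d-j}\to A_d$, and
note that $(A_j^0\otimes A_{d-j})(P)=A_j^0\otimes A_{d-j}(P)$.
\end{proof}

The next result says that a long sequence of objects always has a zero-sum
subsequence. Its proof adapts Benson's identity from Fogarty's paper
\cite{Fogarty} to a group scheme which need not be reduced. Noether's bound for
ordinary linearly reductive finite group schemes is due to Kemper, Liedtke and
Ott \cite{KLO}. For objects $X_i$ and a set $S$ of indices we write
$X_S=\bigotimes_{i\in S}X_i$.

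\begin{Prop}\label{PropZeroSum}
There is a number $\ell$, depending only on $P$, such that for all
$X_1,\dots,X_\ell\in\CC$ the natural map
\[
\bigoplus_{\emptyset\ne S\subseteq\{1,\dots,\ell\}}(X_S)^{\inv}\otimes X_{S^c}
\longrightarrow X_1\otimes\dots\otimes X_\ell
\]
is an epimorphism.
\end{Prop}

\begin{proof}
The category $\CC$ is a symmetric fusion category. By Ostrik's theorem
\cite{Ostrik}, every such category in characteristic $p$ has a symmetric tensor
functor $F$ to the Verlinde category $\Ver_p$. Let
\[
\OO=\bigoplus_{L\text{ simple}}F(L)^*\otimes F(L)
\]
be the coordinate algebra of the automorphism group scheme of $F$
\cite[\S8]{Deligne}. It is a commutative algebra of finite length in $\Ver_p$.
There are natural coactions $\rho_X\colon F(X)\to F(X)\otimes\OO$, and
$\rho_{X\otimes Y}$ is the product of $\rho_X$ and $\rho_Y$. Each algebra map
$\gamma\colon\OO\to\one$ gives automorphisms $\gamma_X=(1\otimes\gamma)\rho_X$ of
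the objects $F(X)$. If $\pi\colon\OO\to\one$ is the projection onto the summand
$L=\one$, then $R_X=(1\otimes\pi)\rho_X$ is the projection of $F(X)$ onto
$F(X^{\inv})$.

Every non-trivial simple object of $\Ver_p$ has vanishing $p$th symmetric power
\cite{EOV}. The non-trivial simple subobjects of $\OO$ therefore generate a
nilpotent ideal, and the quotient by this ideal is an ordinary finite dimensional
commutative algebra. Hence there are only finitely many algebra maps
$\OO\to\one$, and the intersection of their kernels is nilpotent. Listing each of
them often enough, we obtain algebra maps $\gamma_1,\dots,\gamma_\ell$ with
\[
\ker(\gamma_1)\cdots\ker(\gamma_\ell)=0.
\]

Let $Y=F(X_1)\otimes\dots\otimes F(X_\ell)$. Write $u_i$ for the automorphism of
$Y$ which acts as $(\gamma_i)_{X_i}^{-1}$ on the $i$th factor, and $g_i$ for the
$\OO$-linear endomorphism of $Y\otimes\OO$ given by $\rho_{X_i}$. Operators with
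different indices commute, because $\OO$ is commutative. The image of $1-g_iu_i$
lies in $Y\otimes\ker(\gamma_i)$, so
\[
\prod_{i=1}^\ell(1-g_iu_i)=0.
\]
Expand this product, restrict it to $Y=Y\otimes\one$, and apply $1\otimes\pi$. The
result is
\[
\sum_{S\subseteq\{1,\dots,\ell\}}(-1)^{|S|}\,
\bigl(R_{X_S}\otimes1\bigr)\circ\prod_{i\in S}u_i=0.
\]
The term for $S=\emptyset$ is the identity of $Y$, and the image of the term for
$S$ lies in $F((X_S)^{\inv}\otimes X_{S^c})$. So the map in the statement becomes
an epimorphism after applying $F$, which is exact and faithful.
\end{proof}

We also need to limit the degree contributed by a single block. Let $U=J_a$ have
a basis $x_1,\dots,x_a$, where $x_a$ generates $U$ and $x_1,\dots,x_{a-1}$ span its
radical. The orbit product $N$ of $x_a$ is an invariant of degree at most $q$
which is monic in $x_a$. Division by $N$ gives a decomposition of graded
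$P$-modules
\begin{equation}\label{EqDivision}
S(U)=N\cdot S(U)\oplus T,
\end{equation}
where $T$ consists of the polynomials whose degree in $x_a$ is less than
$\deg N$. The following is a weak form of the periodicity theorem of
\cite{SymondsCyclic}.

\begin{Lemma}\label{LemPeriodic}
There is a number $e\geq 1$, depending only on $P$, such that $T_j$ is induced
for all $j\ge e$ and all $a$.
\end{Lemma}

\begin{proof}
Put $V=U^*$. Let $v\in V$ have stabilizer $Q\ne P$. Choose a polynomial which
takes the value $1$ at $v$ and vanishes on the rest of the orbit of $v$, and let
$f$ be the product of its translates under $Q$. Then $\Tr_Q^P(f)(v)=1$. The common
zeros of $\TT_{P,V}$ therefore lie in $V^P$. This is the line
$x_1=\dots=x_{a-1}=0$, on which $N$ restricts to a power of $x_a$. It follows that
the quotient of $\kk[V]^P$ by $N$ and $\TT_{P,V}$ is finite dimensional.

Identify $T$ with $S(U)/N\cdot S(U)$. For each $b$, the space $(T\otimes J_b)(P)$
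is a finitely generated module over that quotient, and so is finite dimensional
too. As there are finitely many $a$ and $b$, we can choose $e$ such that
$(T_j\otimes J_b)(P)=0$ for all $j\ge e$ and all $a,b$. If $T_j$ had a summand
$J_b$ with $b$ prime to $p$, then $T_j\otimes J_b$ would have a trivial summand.
By Lemma~\ref{LemTest}, this is impossible for $j\ge e$.
\end{proof}

\begin{Prop}\label{PropFinite}
With $\ell$ and $e$ as above, we have $\tau(P)\le\max\{q,\ell e\}$.
\end{Prop}

\begin{proof}
Let $A=\kk[V]$, where $V^*=U_1\oplus\dots\oplus U_s$ with $U_i$ indecomposable,
and let $d>\max\{q,\ell e\}$. We show that the image of \eqref{EqEpi} contains
$\overline M$ for every multihomogeneous component $M=\bigotimes_iS^{d_i}(U_i)$
of $A_d$.

Suppose first that $d_i\ge e$ for some $i$, and let $N_i$ be the orbit product
belonging to $U_i$. By \eqref{EqDivision} and Lemma~\ref{LemPeriodic}, the object
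$\overline M$ lies in the image of multiplication by $\overline N_i$. Since
$\overline N_i$ is a morphism from $\one$ to a component of $\overline A$ of
degree at most $q<d$, this case is complete.

Otherwise more than $\ell$ of the $d_i$ are positive. Apply
Proposition~\ref{PropZeroSum} to $\ell$ of the corresponding objects
$\overline{S^{d_i}(U_i)}$, and tensor with the remaining factors. All invariants
which occur have degree strictly between $0$ and $d$. The result now follows from
Corollary~\ref{CorLift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for cyclic $P$]
Propositions~\ref{PropSylow} and~\ref{PropFinite} give $\tau(G)<\infty$.
\end{proof}

\section{Explicit bounds for cyclic groups}\label{SecExplicit}

We first take $p=2$ and $q=2^n$. For $1\le m\le n$, let $\Omega_m$ be the Heller
operator of the quotient of $P$ of order $2^m$. Thus $\Omega_mJ_a=J_{2^m-a}$, where
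$J_0=0$. Up to summands of even dimension, $\Omega_m$ is given by tensoring with
$J_{2^m-1}$, whose class in $\CC$ we call $\omega_m$. We have $\omega_1=1$ and
$\omega_m^2=1$. By induction on $a$, the simple objects of $\CC$ form an
elementary abelian $2$-group $D$ generated by the $\omega_m$. For $i\le n$ put
$D_i=\langle\omega_m\mid 2\le m\le i\rangle$. This group is trivial for $i\le1$
and has rank at most $i-1$ otherwise.

Since $\Ver_2$ is the category of vector spaces, Ostrik's theorem identifies
$\CC$ with the category of $D$-graded vector spaces. We call the $D$-degree of a
homogeneous element its \emph{character}. The class $[M]$ of $\overline M$ lies
in the group ring $\Z[D]$.

We quote two results, in which $\approx$ means isomorphism up to summands of even
dimension. Symonds \cite{SymondsCyclic} (see also \cite{HimstedtSymonds}) proved
that if $2^{m-1}<a\le2^m$ and $r'$ is the remainder of $r$ modulo $2^m$, then
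\begin{equation}\label{EqSymonds}
S^r(J_a)\approx\Omega_m^{r'}\Lambda^{r'}(J_{2^m-a}).
\end{equation}
Himstedt and Symonds \cite[Theorem~1.1]{HimstedtSymonds} proved that for
$0\le s\le2^{m-1}$,
\begin{equation}\label{EqHS}
\Lambda^r(J_{2^{m-1}+s})\approx\bigoplus_{2i+j=r}
\Omega_m^{i+j}\bigl(\Lambda^i(J_s)\otimes\Lambda^j(J_{2^{m-1}-s})\bigr).
\end{equation}

\begin{Lemma}\label{LemGenerators}
The algebra $B=\overline{S(J_a)}$ has homogeneous generators of degree at most $q$
such that every generator of character $\chi\ne1$ has degree $2^j$ for some $j$
with $\chi\in D_{n-j}$.
\end{Lemma}

\begin{proof}
The case $a=1$ is clear, so let $2^{m-1}<a\le2^m$ with $m\ge1$. Put
$\lambda_b(t)=\sum_r[\Lambda^r(J_b)]t^r$. Then $\lambda_0=1$, $\lambda_1=1+t$, and
\eqref{EqHS} reads
\[
\lambda_{2^{\mu-1}+s}(t)=\lambda_s(\omega_\mu t^2)\,
\lambda_{2^{\mu-1}-s}(\omega_\mu t).
\]
We claim that for $b\le2^\mu$ the polynomial $\lambda_b$ is a product of factors
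$1+\chi t^{2^j}$, where $\chi\in D_\mu$ if $j=0$ and $\chi\in D_{\mu-j+1}$ if
$j\ge1$. This follows by induction on $\mu$. Indeed, the first substitution raises
$j$ by one and the second preserves it. Both multiply $\chi$ by $\omega_\mu$ if
$j=0$, and leave $\chi$ unchanged if $j\ge1$.

By \eqref{EqSymonds}, the Hilbert series of $B$, with coefficients in $\Z[D]$, is
\[
H(B)=\frac{\lambda_{2^m-a}(\omega_mt)}{1-t^{2^m}}.
\]
The claim with $\mu=m-1$ shows that the numerator is a product of factors
$1+\chi t^{2^j}$ with $\chi\in D_{m-j}\subseteq D_{n-j}$.

Choose a minimal set of generators $z$ of $B$, homogeneous for both gradings, with
characters $\chi_z$. The orbit product in \eqref{EqDivision} has degree $2^m$, and
\eqref{EqSymonds} shows that $\overline T_r=0$ for $r\ge2^m$. So all generators
have degree at most $2^m\le q$.

As $S(J_a)$ is a Hopf algebra and semisimplification is monoidal, $B$ is a
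connected graded commutative Hopf algebra. Let $B'$ be its Hopf subalgebra of
squares. By the structure theory of such algebras \cite{MilnorMoore}, $B$ is free
over $B'$, and $B/B'_+B$ has as a basis the square-free monomials in the $z$.
Therefore
\[
H(B)=H(B')\prod_z\bigl(1+\chi_zt^{\deg z}\bigr).
\]
Squares have trivial character, so $H(B')$ has integer coefficients.

Finally, every series in $1+t\,\Z[D][[t]]$ is uniquely a product of integer powers
of the polynomials $1+\chi t^r$ with $\chi\in D$ and $r\ge1$, as one sees by
induction on $r$. A series with integer coefficients involves only $\chi=1$. The
lemma follows on comparing the factors with $\chi\ne1$ in the two expressions for
$H(B)$.
\end{proof}

\begin{Prop}\label{PropTwo}
If $P$ is a cyclic $2$-group, then $\tau(P)=|P|$.
\end{Prop}

\begin{proof}
The lower bound is \eqref{EqLower}. For the upper bound let $A=\kk[V]$. Then
$\overline A$ is a tensor product of algebras as in Lemma~\ref{LemGenerators}, and
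we use the generators found there. By Corollary~\ref{CorLift}, it suffices to show
that a monomial $z_1\cdots z_s$ of degree greater than $q$ has a proper non-empty
subproduct of trivial character. Note that $s\ge2$.

Suppose that there is no such subproduct. Then every $z_i$ has non-trivial
character, and hence degree at most $2^{n-2}$. Moreover, the characters of
$z_1,\dots,z_{s-1}$ are linearly independent in $D$. Order these $s-1$ elements by
decreasing degree. If $z_i$ has degree $2^j$, then the characters of
$z_1,\dots,z_i$ lie in $D_{n-j}$, so $i\le n-j-1$. Thus $\deg z_i\le2^{n-1-i}$ for
$i<s$. The monomial then has degree less than $2^{n-1}+2^{n-2}<q$, contrary to our
assumption.
\end{proof}

For groups of odd prime order we replace Proposition~\ref{PropZeroSum} by a degree
argument of the kind used in the Chevalley--Warning theorem and by Olson
\cite{Olson}.

\begin{Prop}\label{PropPrime}
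If $P$ has odd prime order $p$, then $\tau(P)\le\max\{p,2p-4\}$.
\end{Prop}

\begin{proof}
Let $V^*=U_1\oplus\dots\oplus U_s$ with $U_i$ indecomposable. Let $f$ be an
invariant of multidegree $(d_1,\dots,d_s)$ and of degree $d>\max\{p,2p-4\}$. For
$P$ of order $p$, the module $T_j$ in \eqref{EqDivision} is free or zero whenever
$j\ge p$ \cite{AlmkvistFossum}. So if some $d_i\ge p$, then $f$ is a multiple of
the orbit product $N_i$ modulo transfers, and is decomposable in $\kk[V](P)$.

If all $d_i<p$, then $f$ lifts to an invariant of $\bigotimes_iU_i^{\otimes d_i}$.
It therefore suffices to show the following: if $M=M_1\otimes\dots\otimes M_d$ with
$M_i$ indecomposable, then every $f\in M^P$ is a sum of a transfer and of elements
of $(M_S)^P\otimes(M_{S^c})^P$ with $S$ and $S^c$ non-empty.

Embed $P$ in $\SL_2(\kk)$ as the upper unitriangular matrices over the prime field.
Each $M_i$ is the restriction of a simple module $L(c_i)=S^{c_i}(\kk^2)$ with
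$0\le c_i\le p-1$. A tensor product $M_S$ of these is a tilting module. It is a
direct sum of modules $L(c)$ with $c\le p-2$ and of modules which are free over $P$
\cite[II.E]{Jantzen}, and each $c$ which occurs has the same parity as
$\sum_{i\in S}c_i$.

Since $d>2(p-2)$, we can choose disjoint sets of indices $S_1,\dots,S_{p-2}$, each
of size one or two, such that $\sum_{i\in S_k}c_i$ is even for all $k$. Their union
omits at least one index. For $\epsilon\in\{0,1\}^{p-2}$ let $S(\epsilon)$ be the
union of the $S_k$ with $\epsilon_k=1$.

Let $z=(H+1)^2+4YX$ be the Casimir element, where $X,H,Y$ is the standard basis of
$\mathfrak{sl}_2$. It commutes with $\SL_2(\kk)$ and acts on $L(c)$ as $(c+1)^2$.
Write $z_\epsilon$ for its action on $M$ through the factor $M_{S(\epsilon)}$. The
operators by which $X$, $H$ and $Y$ act through this factor are linear in
$\epsilon$, so $z_\epsilon$ is a polynomial of degree at most two in $\epsilon$ with
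operator coefficients.

Let $\phi$ be the polynomial of degree $(p-3)/2$ which takes the value $1$ at $1$
and vanishes at the other non-zero squares in $\mathbb F_p$. Then $\phi(z_\epsilon)$
has degree at most $p-3$ in the $p-2$ variables $\epsilon_k$. Each of its monomials
omits a variable, and so
\[
\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_{p-2}}\phi(z_\epsilon)f=0.
\]
The term for $\epsilon=0$ is $f$. Now let $\epsilon\ne0$ and $S=S(\epsilon)$. The
operator $\phi(z)$ preserves every $\SL_2(\kk)$-summand of $M_S$. The modules $L(c)$
with $c\le p-2$ which occur in $M_S$ have $c$ even, and for these $(c+1)^2=1$ only
if $c=0$. Hence $\phi(z)$ maps $M_S$ into the direct sum of a trivial $P$-module and
a free $P$-module. It follows that $\phi(z_\epsilon)f$ lies in
$(M_S)^P\otimes(M_{S^c})^P+\Tr_1^P(M)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmBounds} and Corollary~\ref{CorMain}]
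The theorem follows from Propositions~\ref{PropSylow}, \ref{PropTwo}
and~\ref{PropPrime}. Together with Theorem~\ref{ThmMain}, part (a) gives the
statements for $p=2$. Part (b) gives $\tau(G)\le|N_G(P)|$ if $p=3$, and
$\tau(G)<2|N_G(P)|$ for every odd $p$. The latter bound is at most $|G|$ when $P$ is
not normal.
\end{proof}

By Theorem~\ref{ThmMain} and Proposition~\ref{PropSylow}, what remains of
Conjecture~\ref{ConjMain} is equivalent to the following statement. We have proved
it only for $|P|=3$.

\begin{Conj}
If $P$ is a cyclic $p$-group with $p$ odd, then $\tau(P)=|P|$.
\end{Conj}

We end with some examples.

\begin{eg}
Let $p=2$ and let $E=\langle g,h\rangle$ be the Klein four group. Let it act on the
polynomial ring in $x_i,y_i,z_i$, $1\le i\le m$, by
\[
g(y_i)=y_i+x_i,\qquad h(z_i)=z_i+x_i,
\]
all other variables being fixed by $g$ and $h$ respectively. The span of
$x_i,y_i,z_i$ is $\Omega^1$, so we are considering vector invariants of a
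three-dimensional reflection group. By the proof of Proposition~\ref{PropVector},
at least $m-3$ generators of degree $m$ are needed modulo all relative transfers.
Taking $m=5$ gives a counterexample to Conjecture~\ref{ConjMain} of dimension $15$.
\end{eg}

\begin{eg}
In characteristic two, $\tau(G)=\infty$ for $A_4$, $S_4$, $A_5$ and the quaternion
group. The dihedral group of order $2r$, with $r$ odd, has a self-normalizing Sylow
$2$-subgroup of order two. Its $\tau$-number is therefore $2$ for all such $r$, by
\eqref{EqLower} and Theorem~\ref{ThmBounds}(a).
\end{eg}

\begin{eg}
In characteristic $p$, the symmetric group $S_r$ with $p\le r<2p$ has a Sylow
subgroup of order $p$, which is not normal unless $r\le3$. So
Conjecture~\ref{ConjMain} holds for these groups by Corollary~\ref{CorMain}. For
$r\ge2p$ the Sylow subgroup is not cyclic, and $\tau(S_r)=\infty$.
\end{eg}

\end{document}
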